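# Phase diagram of the quarter-filled extended Hubbard chain at large but finite first-neighbour repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the large $V$ part of the ground-state phase diagram of the one-dimensional $U$–$V$ model at quarter filling. For bounded $U$, and outside two asymptotically thin strips, there are three regions: i) an insulator above $U_+=4t-2t^2/V$; ii) phase separation between $U_-$ and $U_+$; iii) a spin gap below $U_-=-4t+\mathrm{const}\cdot t\,(t/V)^{2/3}$, where the constant is fixed by an XXZ chain. Both gaps are obtained to the same accuracy. In particular the insulator extends below $U=4t$, where increasing $V$ destroys it. The proof is a multiscale localization argument that needs no spectral gap.

## I. INTRODUCTION

Strongly coupled chains that are not integrable are usually understood by combining a solvable limit with numerical work on short systems. This is hazardous when the solvable limit is gapless and highly degenerate, since an arbitrarily small correction can then change the ground state. A standard example is the model

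$$H=-t\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}+V\sum_x n_xn_{x+1}\tag{1}$$

at density $n=1/2$ and large $V$. We set $t=1$.

Penc and Mila [1], following Mila and Zotos [2], solved the limit $V=+\infty$. They found a spin gap for $U<-4$, separation of local pairs from unpaired electrons for $|U|<4$, and an insulator for $U>4$. At finite $V$ they used clusters of up to 16 sites and a variational ansatz. They also reported a metal with dominant superconducting fluctuations and no spin gap, their phase (8), and conjectured that it extends to $(U,V)=(\pm4,\infty)$.

Later Monte Carlo simulations, which reach $V\approx10$, indicate that phase separation takes over most or all of that phase [3]. The insulating boundary has been studied numerically [4,5]. The closest analytical work is by Aligia [6]. For $U\le0$ he neglected the coupling between pairs and unpaired electrons, mapped each species onto an XXZ chain, and carried out the Maxwell construction numerically.

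On the rigorous side, segregation is known when the heavy particles are static [7], and the density of interfaces can be bounded when they move slowly [8]. A Mott gap was recently proved at half filling for dominant $U$ [9]. These results do not cover Eq. (1) at quarter filling and finite $V$.

Let us specify what is meant by each phase. Let $e(n,s)$ be the ground-state energy per site in the thermodynamic limit, at density $n$ and spin $S^z$ per site $s$. It is convex. Put $e(n)=e(n,0)$. Then:

1) the charge gap is the jump of the chemical potential, $\Delta_c=e'(\frac12+)-e'(\frac12-)$;

2) the spin gap is the critical field, $\Delta_s=\partial_se(\frac12,0+)$;

3) there is phase separation if $e(n)$ is exactly affine in a neighbourhood of $\frac12$.

Let $e_x(\rho)$ be the energy per site of spinless fermions at density $\rho$, with unit hopping and first-neighbour repulsion $4/3$. This is the XXZ chain with anisotropy $2/3$. The function is convex, and analytic for $0<\rho<1/2$ [10]; we only use its differentiability at $1/3$. Define

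$$p_b=\tfrac23e_x'(\tfrac13)-2e_x(\tfrac13),\qquad U_+=4-\frac2V,\qquad U_-=-4+2\Big(\frac{3\pi p_b}{2V}\Big)^{2/3}.\tag{2}$$

We have $p_b>0$, because $e_x(0)=0$, $e_x'(0)=-2$ and $e_x(\frac13)\ge-\sqrt3/\pi>-\frac23$.

**Theorem.** *Fix $\bar U,\varepsilon>0$. For all sufficiently large $V$, uniformly in $|U|\le\bar U$:*

*i) if $U\ge U_++\varepsilon/V$, then $\Delta_c=U-U_++o(V^{-1})>0$;*

*ii) if $U_-+\varepsilon V^{-2/3}\le U\le U_+-\varepsilon/V$, there is phase separation;*

*iii) if $U\le U_--\varepsilon V^{-2/3}$, then $\Delta_s=U_--U+o(V^{-2/3})>0$.*

Section II describes the strong-coupling model and states two criteria. Section III treats the two gaps, and phase separation away from $U=\pm4$. Section IV follows phase separation up to both boundaries, and Section V discusses the result. The criteria and the effective Hamiltonian are derived in the Appendices.

## II. THE STRONG-COUPLING MODEL

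Put $\lambda=1/V$. The constants $c,C>0$ may depend on $\bar U$ and $\varepsilon$, but not on $V$ or the length $L$. We write $x\asymp y$ for $cy\le x\le Cy$. The pressure is $P(\mu,h)=\max(\mu n+hs-e)$. Only bounded $\mu$ and $h$ are needed, and $h=0$ except in Section III B.

### A. Words

Call a bond *bad* if both its sites are occupied, and a stretch *clean* if it has no bad bond. Let $D=\sum n_xn_{x+1}$. A canonical transformation (Appendix B) replaces $H-\mu N-hS^z+P(L+1)$ on an open chain by

$$K=VD+K_0+\lambda K_1+\lambda^2K_2 ,\tag{3}$$

whose ground-state energy $E_L$ is $o(L)$. The terms of $K_0$ and $K_1$ have finite range and conserve $D$. Those of $K_2$ decay exponentially with their range. All terms conserve $N$ and $S^z$. From now on, occupation numbers refer to this representation.

As in Ref. [1], append an empty site and group each occupied site with the empty site that follows it. A clean configuration becomes a word in the letters $\sigma=\uparrow,\downarrow$ (two sites), $d$ (a doublon, two sites) and $v$ (a vacancy, one site). The operator $K_0$ exchanges $\sigma v\leftrightarrow v\sigma$ with amplitude $-1$ and gives the letters the energies

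$$w_v=P,\qquad w_\sigma=2P-\mu,\qquad w_d=2P+U-2\mu .$$

The operator $K_1$ (compare Refs. [1,6]) consists of:

- energies $-2,-\frac32,-\frac43,-2$ for adjacent letters $\sigma\sigma'$, $\sigma d$, $dd$, $dv$, in either order;
- the moves $dv\leftrightarrow vd$, $d\sigma\leftrightarrow\sigma d$, $\sigma\sigma'v\leftrightarrow v\sigma\sigma'$, with amplitudes $-2,-\frac12,-1$;
- the conversion $K_c$ between two opposite spins and $dvv$, $vdv$, $vvd$, with amplitudes $-1,-2,-1$;
- a boundary energy, which we choose to be $-1,-\frac12,+1$ for an end letter $\sigma,d,v$.

Appendix B proves three facts. Here $K_l$ and $K_r$ are the Hamiltonians of the chains to the left and right of a cut.

**(F1)** For any cut, $K\ge K_l+K_r-C$. On states in which the cut site is empty, $K=K_l+K_r+O(\lambda)$. Joining two chains through an empty site raises the energy by at most $C\lambda^2$ if they have clean ends and definite particle numbers. For all $L$, $-C\lambda^2\le E_L\le C$.

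**(F2)** If $\langle K\rangle-E_L=\delta\le1$, a given bond is bad with probability at most $C\lambda(\delta+\lambda)$. Projecting onto configurations that are clean on a given stretch of $\ell\ll V$ sites, and normalizing, leaves an excess energy of at most $(1+C\lambda\ell)\delta+C\lambda^2\ell$. We call this *cleaning* the stretch.

**(F3)** Suppose a lower bound for $K_0+\lambda K_1$ on words is affine in the letter numbers, with bounded coefficients. Then it extends to $VD/2+K_0+\lambda K_1$ on all configurations, up to a constant.

### B. Dilute carriers

Near $U=4$ (case a) the vacancies are dilute *light* letters in a background of $\sigma$'s. Near $U=-4$ (case b) these roles are exchanged. Let $\mathcal N$ count all letters and $N_1$ the light ones. Let $T$ be $2N_1$ plus the hopping part of $K_0$. For any $U$ we can write, on words,

$$K_0+\lambda K_1=a\mathcal N+T-\zeta N_1-\gamma N_d+\lambda(K_d+K_c+K'),\qquad \pm K'\le CT .\tag{4}$$

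In case (a),

$$a=2P-\mu-2\lambda,\qquad 2\zeta=a+U_+-\mu,\qquad\gamma=\mu-U .\tag{5}$$

Here $K_d$ is a sum of nonnegative terms: $\frac12(1-\text{exchange})$ for each adjacent $\sigma,d$; $\frac23$ for each $dd$; and $\frac12$ for each $d$ at an end.

In case (b), omitting $O(\lambda)$ boundary terms,

$$a=P,\quad\zeta=\mu+2-P,\quad\gamma=2\mu-U-P,\quad K_d=-4N_d+\tfrac83N_{dd}-2(dv\leftrightarrow vd).\tag{6}$$

The operator $T$ is a Dirichlet form, in which each light letter meets hard walls at doublons, at other light letters and at the ends. Hence $T\ge cN_1^3/\mathcal N^2$. By the Poincaré inequality, the number of light letters within $y$ letters of such an obstacle is at most $Cy^2T$. This gives the bound on $K'$, which consists of contact terms and, in case (a), the Dirichlet form of the two-step hop.

Every matrix element of $K_c$ has a contact on one side, namely $dv$ in case (a) and $\sigma\sigma'$ in case (b). If $B\le T$ counts these contacts, the Schwarz inequality gives, for any $\kappa>0$,

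$$\pm\lambda K_c\le\kappa B+C\lambda^2L/\kappa .\tag{7}$$

Between walls, $T$ describes free fermions. Let $p(k)=\frac2\pi(\sin k-k\cos k)\simeq2k^3/3\pi$. On $R$ letters the momenta are $\pi j/(R+1)$, and summation by parts gives

$$T-(2-2\cos k)N_1+(R+1)p(k)\ge\int_0^k2\sin k'\Big\{\frac{k'(R+1)}\pi\Big\}dk'\ge c\min\big(k^3(R+1),k^2\big)\tag{8}$$

for $k\le1$. The braces denote the fractional part. Conversely, a Fermi sea without doublons is a trial state for $K$, so

$$a\ge p(k)-C\lambda k^3-C\lambda^2,\qquad\text{where } 2-2\cos k=\zeta .\tag{9}$$

We take $k=0$ if $\zeta<0$, and $k=\pi$ if $\zeta>4$.

### C. Two criteria

Estimates with a small error per site cannot by themselves produce an exact kink or an exactly affine piece of $e$. That step is supplied by two criteria, proved in Appendix A.

Define a *defect* $q_x\in\{0,1\}$ as follows. In the charge case, $q_x=1$ if $n_x+n_{x+1}\ne1$. In the spin case, $q_x=1$ if $n_x=1$ or the bond $(x,x+1)$ is bad. Put $Q=\sum q_x$.

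**Criterion 1.** *Let $g\to0$ as $V\to\infty$, with $g\gg\lambda^2$ in the charge case and $g\gg\lambda$ in the spin case. Suppose the ground-state energy per site of $K-gQ$ is at least $-o(g^2)$. Then, for large $V$, $\partial_\mu P=\frac12$ in the charge case and $\partial_hP=0$ in the spin case, whenever the derivative exists.*

Let $E_*=\liminf E_L$. An event in a window *costs* $\tau$ if every normalized state supported on it has $\langle K\rangle\ge E_*+\tau$, provided the window is far enough from both ends.

By a ground state with densities $(n,m)$ we mean a subgradient of $P$ with respect to $\mu$ and an auxiliary chemical potential for doublons. It is realized by mixed states of energy $o(L)$, with $m$ doublons per site.

**Criterion 2.** *Let $\mu\in\partial e(\frac12)$. Suppose that for every ground state with densities $(\frac12,m)$ there are $\ell,\tau$ and $\beta\le1$ such that the event $|N_d/\ell-m|\le\beta m$ in a window of $\ell$ sites costs $\tau$. Suppose this persists under sufficiently small changes of the two chemical potentials, and that*

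$$m\ell\ge C_\beta,\qquad\lambda\le\sqrt m,\qquad C_\beta\,\lambda\,m^{-3/2}\ell^{-1}\log^2(2/m)<\tau\le\sqrt m .\tag{10}$$

*Then there is phase separation.*

We shall also use the IMS localization formula [11]. For real functions $F_i$ of the configuration $\eta$, with $\sum F_i^2=1$ on the support of $\psi$,

$$\sum_i\langle F_i\psi,KF_i\psi\rangle-\langle\psi,K\psi\rangle=-\frac12\sum_{\eta,\eta'}\bar\psi(\eta)\psi(\eta')K_{\eta\eta'}\sum_i\big(F_i(\eta)-F_i(\eta')\big)^2 .\tag{11}$$

## III. THE LARGE $V$ PHASE DIAGRAM

### A. The charge gap

We use case (a) and put $u=U_+-U$, so that $2\zeta+\gamma=u+a$. A quarter-filled word with $m$ doublons per site has $2m$ vacancies and $\frac12+m$ letters per site. Equations (4), (7) and (F3) therefore give, for any quarter-filled ground state,

$$a/2+cm^3\le um+C\lambda^2 .\tag{12}$$

A trial state with one doublon in the lowest mode of each block of $R\ge1$ letters gives

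$$\gamma\le R(a+C\lambda^2)+C\lambda/R^2 .\tag{13}$$

If $u\le0$, then $|a|\le C\lambda^2$. Equation (9) gives $\zeta\le C\lambda^{4/3}$, and Eq. (13) gives $\gamma\le C\lambda^{5/3}$. By Eq. (5),

$$\Delta_c\le U-U_++C\lambda^{4/3}.$$

For the lower bound, fix $\delta>0$ and take $U_++\delta\lambda\le\mu\le U-\delta\lambda$. Let $K^\circ$ be $K$ with $P$ replaced by the value that makes $a=0$, and put $g=\delta\lambda/4$. On words $Q=N_1+2N_d$ up to end effects, so $-\zeta N_1-\gamma N_d\ge2gQ$. To apply Criterion 1, we must show that the energies per site of $K^\circ$ and $K^\circ-gQ$ differ by $o(\lambda^2)$. Equation (7) only gives $O(\lambda^2)$, so we first remove most of $K_c$.

Acting on the background, $K_c$ creates a doublon and two vacancies. With the doublon fixed, the vacancies are two free fermions on a half-line, or one on each of two half-lines. The sine transform of their wave function $j$ is $O(k_1^2+k_2^2)$. Hence

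$$G=\big(T+(U-4)_+\big)^{-1}j$$

is square summable, and it stays in a compact subset of $\ell^2$ as $U$ varies. Let $\phi$ be $G$ times a cutoff that falls linearly from 1 to 0 between distances $R/2$ and $R$. The residual $r=j-(T+(U-4)_+)\phi$ is the commutator of the cutoff with $T$, applied to $G$. Thus $R\|r\|\to0$ as $R\to\infty$, uniformly in $U$.

Fix $R$. Let $Y_x$ create the cluster $\phi$ at $x$, preserving the order of the other spins, provided no defect lies within $3R$ sites. Put $Y=\sum Y_x$ and conjugate by $\exp\lambda(Y-Y^\dagger)$. To first order, $K_c$ is replaced by $K_c+[Y-Y^\dagger,K_0]$. This operator conserves $D$ and has two kinds of terms.

The first kind creates a cluster with amplitude $r$, in which a vacancy lies within $CR$ letters of an obstacle. By the Schwarz and Poincaré inequalities, these terms contribute at least

$$-T/4-C\lambda^2R^2\|r\|^2L .$$

The second kind creates such a cluster where a defect was already present within $CR$ sites. These terms contribute at least $-C_R(\lambda^{3/2}Q+\lambda^{1/2}T)$.

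Next consider the terms of order $\lambda^2$. Keep the part of each term that acts within the defect-free configurations of a slightly enlarged support. The remainder has a defect on at least one side, so it is bounded below by $-C_R(\lambda^{5/2}L+\lambda^{3/2}Q)$. The retained parts leave the charges in place and form a translation-invariant spin Hamiltonian on each defect-free stretch. If its energy per site is $\lambda^2e_2$, they are bounded below by $\lambda^2[e_2L-C_R(Q+1)]$. Conjugating $gQ$ alters the retained parts only at order $\lambda^3$.

For large $V$, the negative multiples of $T$ and $Q$ are absorbed by $T+gQ$. By (F3), both energies per site are at least

$$\lambda^2e_2-C\lambda^2R^2\|r\|^2-C_R\lambda^{5/2}.$$

A defect-free trial state shows that the energy per site of $K^\circ$ is at most $\lambda^2e_2$. Letting first $V$ and then $R$ tend to infinity verifies Criterion 1. The density is thus $\frac12$ throughout the chosen interval of $\mu$. As $\delta$ is arbitrary, part i) follows.

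### B. The spin gap

We use case (b) with $\mu=U/2+\lambda\nu$. Words made only of $d$ and $v$ describe the XXZ pair liquid of Ref. [6]. Its pressure is

$$P^\circ=\lambda\max_{0\le m\le1/2}\Big[(2\nu+4)m-2(1-m)\,e_x\Big(\frac m{1-m}\Big)\Big].$$

There is a unique $\nu_*$ for which $m=\frac14$ is a maximizer, and there $P^\circ=\lambda p_b$. Put $k_c=(3\pi p_b\lambda/2)^{1/3}$, so that $U_-=-4+2k_c^2$.

Fix a small $\delta>0$ and let $0\le h\le U_--U-\delta\lambda^{2/3}$. Let $K^\circ$ be $K$ with $P$ replaced by $P^\circ$. For a lower bound, the field replaces $\zeta$ by

$$\zeta+h/2\le k_c^2-\tfrac12\delta\lambda^{2/3}+C\lambda .$$

Remove $K_c$ by Eq. (7) with $\kappa=\lambda^{1/2}$. Then freeze the doublons that bound a stretch containing $\sigma$'s, at a cost of at most $C\lambda N_1$. The word splits into such stretches and into pair words. Each pair word has energy at least $-C\lambda$, since periodic repetition would otherwise contradict the definition of $P^\circ$.

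To the other stretches apply Eq. (8) with $k^2=k_c^2-\frac14\delta\lambda^{2/3}$. For $\nu$ in a fixed small neighbourhood of $\nu_*$ we have $p(k)\le P^\circ$. With $g=\delta\lambda^{2/3}/8$ and (F3), the result is

$$K^\circ-gQ\ge-C\lambda^{3/2}L-C .$$

The pair liquid is also a trial state, so $|P-P^\circ|\le C\lambda^{3/2}$. This has two consequences. First, by convexity, every $\mu\in\partial e(\frac12)$ has $\nu=\nu_*+o(1)$ and $P(\mu,0)=(p_b+o(1))\lambda$. Second, $\lambda^{3/2}=o(g^2)$, so Criterion 1 gives $P(\mu,h)=P(\mu,0)$. Therefore $e(\frac12,s)\ge e(\frac12)+hs$ for all $s$, that is, $\Delta_s\ge h$.

Conversely, suppose $h=U_--U+\delta\lambda^{2/3}\le\Delta_s$. Then $(\mu,h)$ is a subgradient of $e$ at $(\frac12,0)$ for some $\mu\in\partial e(\frac12)$. So $P(\mu,h)=(p_b+o(1))\lambda$. This contradicts Eq. (9) for a polarized Fermi sea, which has $k^2\simeq k_c^2+\frac12\delta\lambda^{2/3}$. Part iii) follows.

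### C. The compressibility

Let $U$ stay in a compact subset of $(-4,4)$, and define $k$ here by $\cos k=-U/4$. At $V=+\infty$, close-packed pairs coexist with unpaired electrons of density $k/(\pi+k)$ [1,3]. By (F3) the pressures converge as $V\to\infty$. Convexity then gives, at quarter filling,

$$w_d\to0,\qquad w_v\to p(k)>0,\qquad w_\sigma\to p(\pi-k)>0,\qquad m\to\tfrac14(1-k/\pi).$$

We claim that a chain whose first letter is not $d$ has $\langle K\rangle\ge\tau_0$, with $\tau_0>0$ independent of $V$.

Take such a state with a smaller energy. We may assume that it has definite $N$ and that its first few sites are clean. Let $\rho$ be the probability that its first letter is $\sigma$. Cutting off that letter gives

$$\langle K\rangle\ge\min(w_v,w_\sigma)-2\sqrt{\rho(1-\rho)}-C\lambda ,$$

so $\rho(1-\rho)\ge c$ if $\tau_0$ is small. Join the chain to its mirror image, obtaining a state $\Psi$. Let $\Phi$ be the part of $-K_0\Psi$ in which the joining site is occupied. Then

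$$\|\Phi\|^2\ge\rho(1-\rho),\qquad\langle\Phi,K\Psi\rangle=-\|\Phi\|^2+O(\lambda),\qquad\langle\Phi,K\Phi\rangle\le C .$$

The last bound follows from (F1), since $\Phi$ is obtained from $\Psi$ by a local operator that conserves $D$. Now apply $K\ge-C\lambda^2$ to $\Psi+\theta\Phi$. This gives $2\tau_0\ge2c\theta-C\theta^2-C\lambda$, which is false for suitable small $\theta$ and $\tau_0$. The claim follows.

Consider next a window of fixed large length $\ell$ whose doublon density is within $m/2$ of $m$. Clean a slightly larger window and decompose the state according to the positions of the doublons. This costs $C\lambda\ell$. The doublons are not close-packed, so one of them is next to a letter other than $d$. Cutting at that doublon leaves one chain of energy at least $\tau_0$ and another of energy at least $E_*-o(1)$.

The event therefore costs $\tau_0/2$, and Criterion 2 applies for large $V$. The compressibility is infinite on an interval of densities around $\frac12$.

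## IV. PHASE SEPARATION NEAR THE BOUNDARIES

It remains to prove part ii) within a small distance $\delta_0$ of $U=\pm4$. There the Fermi momentum $k$ of Eq. (9) is small, and so is the energy of a wall. We shall check in both cases that

$$a\asymp k^3,\qquad\lambda\le Ck^2 .\tag{14}$$

### A. The energy of a wall

Assume Eq. (14). Let $X$ be the position of the first light letter, counted from one end.

**Lemma 1.** *In any state, ${\rm Prob}(X\le y)\le Cy^2(\langle K\rangle+k^2)$.*

*Proof.* We may assume that $y\le1/(2k)$, that $\langle K\rangle\le1$, and that the first $2/k$ sites are clean. Let $T_X$ be the part of $T$ belonging to the first light letter. Apply Eq. (11) with $F=\sin\theta(X)$ and $\cos\theta(X)$, where $\theta$ falls linearly from $\pi/2$ at $1/(2k)$ to $0$ at $1/k$.

The hopping produces an error $Ck^2$. The terms of $K_1$ other than $K_c$ produce $C\lambda$, because each configuration has a bounded number of such moves that change $X$. A conversion that changes $X$ has the first light letter in contact with an obstacle in the configuration with the smaller $X$. As in Eq. (7), the conversions and $K_2$ then produce at most $\frac14\langle F\psi,T_XF\psi\rangle+C\lambda^2/k$.

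In the state $F\psi$, use the same bounds to remove all terms other than $T_X$ that change $X$. Then cut on both sides of the letter. By (F1), $K\ge\frac34T_X+a-\zeta-C\lambda$ in this state. Hence $\langle F\psi,T_XF\psi\rangle\le2\langle K\rangle+Ck^2$, and the Poincaré inequality finishes the proof. ∎

**Lemma 2.** *Let $c_0$ be a small constant. Take an integer $10\le y\le c_0/k$ in case (b), or $y=\lfloor c_0/k\rfloor$ in case (a). A state with no doublon in its first $20y$ sites has $\langle K\rangle\ge ay/10$.*

*Proof.* Suppose not. Take $N$ definite, clean these sites, and form the product of the state with its mirror image. Multiply by a cutoff $F(X+X')$ that rises linearly from 0 at $4y$ to 1 at $5y$. By Lemma 1 and the independence of the two copies, the error in Eq. (11) is at most

$$Cy^{-2}\,{\rm Prob}(X\le6y)^2+C\lambda^2y\le Cy^2k^4 .$$

In case (a), also multiply by a cutoff in the number of electrons on the first $10y$ sites of each copy, rising from 0 at $y$ to 1 at $2y$. Cutting out these sites shows that having fewer than $2y+4$ electrons there costs $cy-C$. This event has probability at most $C/y$, so the extra error is at most $C/y^3+C\lambda^2$. After the cutoffs the squared norm is still at least $\frac12$.

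Now join the two copies. The two first light letters are separated by at least $y+4$ background letters; delete $y$ of them. In case (a), keep the spins in their order and trace out the $y$ spins of the left copy nearest the junction.

The definite particle numbers identify the run that has been shortened, so the deletion is an isometry before the trace. It preserves the hopping matrix elements and lowers $K_0+\lambda K_1$ by $ay$. It changes $\lambda^2K_2$ by at most $C\lambda^2y$. The resulting state has energy at most

$$\tfrac14ay-\tfrac12ay+Cy^2k^4,$$

plus $C/y^3$ in case (a). For small $c_0$ and $k$ this contradicts $K\ge-C\lambda^2$. ∎

### B. The lower boundary

Use case (b), and let $u=U+4$ lie between $2k_c^2+\varepsilon\lambda^{2/3}$ and $\delta_0$. Then $\lambda\le Cu^{3/2}$ and $\gamma=2\zeta-u+a$. The close-packed trial state gives $\zeta-u/2\le C\lambda$.

A quarter-filled ground state has $\rho_1=\frac12-2m$ unpaired electrons per site. Equation (4) and (F3) give

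$$a+c\rho_1^3\le(\zeta-u/2)+u\rho_1+C\lambda .$$

It follows that $\rho_1\le C\sqrt u$, $a\le Cu^{3/2}$ and $\zeta=u/2+O(u^{3/2})$. For small $\delta_0$, Eq. (9) now gives Eq. (14). It also gives $a\ge(p_b+\varepsilon')\lambda$, where $\varepsilon'>0$ depends only on $\varepsilon$.

A long pair word with a fraction $\rho$ of doublons has minimal energy per letter

$$\varphi(\rho)=a-\gamma\rho+\lambda[2e_x(\rho)-4\rho]\ge-C\lambda^2 .$$

Choose $\bar\rho>\frac13$ so close to $\frac13$ that $2[\bar\rho e_x'(\bar\rho)-e_x(\bar\rho)]\le p_b+\varepsilon'/2$. For $\rho\le\bar\rho$, convexity gives

$$\varphi(\rho)\ge\frac\rho{\bar\rho}\varphi(\bar\rho)+\Big(1-\frac\rho{\bar\rho}\Big)\big[a-(p_b+\varepsilon'/2)\lambda\big].$$

Thus $\varphi(\rho)\ge ca$ for $\rho\le\rho_0=\frac12(\frac13+\bar\rho)$. By periodic repetition, a pair word of $R$ letters with $\rho\le\rho_0$ has energy at least $caR-C\lambda$.

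Choose $\beta$ small, then $\ell$ large, then $\delta_0$ small. Consider the event of Criterion 2 and clean the window. Decompose the state according to the positions of the first and last doublons of the window.

A move of $K_1$ that changes one of these positions is one of $O(1)$ moves from one of its two configurations, and one of $O(\ell)$ moves from the other. By Schur's test the decomposition costs $C\lambda\sqrt\ell$. Now cut out the word that runs from the first to the last doublon. There are two possibilities.

i) One end of the window has $\beta\ell$ sites without a doublon. By Lemma 2, the corresponding outer chain has energy at least $ca\ell$.

ii) Neither end does. If the middle word is a pair word, it has $\rho\le\rho_0$, because $m\le\frac14$ and $\beta$ is small. If it contains a $\sigma$, its energy is at least $c/\ell^2-Cu\ell\gg a\ell$. The coupling between these two sectors lowers the energy by at most $C\lambda^2\ell^4$. So the middle word has energy at least $ca\ell-C\lambda$.

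In either case, bound one remaining outer chain by $E_*-\lambda$ and the third piece by (F1). The event costs $ca\ell-C\lambda\sqrt\ell$. Since $a\ge p_b\lambda$, Eq. (10) holds for large $\ell$.

### C. The upper boundary

Use case (a), with $\varepsilon\lambda\le u=U_+-U\le\delta_0$. Equation (12) gives $a\le Cu^{3/2}$ and $m\le C\sqrt u$. Optimizing $R$ in Eq. (13) gives $\gamma\le C(u^{3/2}+u\lambda^{1/3})$, and hence $2\zeta=u+a-\gamma\ge u/2$. Equations (9) and (12) then yield

$$k^2\asymp u,\qquad a\asymp k^3,\qquad m\asymp k,\qquad\gamma\le Ck^{8/3},\qquad\lambda\le Ck^2 .$$

Choose $\ell=\lceil k^{-8/5}\rceil$, $\kappa=k^{1/5}$ and $\beta=\frac12$. Put $M=m\ell\asymp k^{-3/5}$. Each of the quantities

$$Mk^{8/3},\qquad\lambda^2\ell/\kappa,\qquad\lambda\sqrt k,\qquad\lambda m^{-3/2}\ell^{-1}\log^2(2/m)\tag{15}$$

is $o(k^2)$ as $k\to0$. It therefore suffices to show that the event of Criterion 2 costs $ck^2$. Errors of order $\lambda$ can no longer be neglected, and we proceed in two steps.

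*Step 1: a chain with at most $3M/2$ doublons in its first $\ell/3$ sites has $\langle K\rangle\ge ck^2$.*

Clean these sites. By averaging, there is a site $z\in[\ell/6,\ell/4]$ that has a doublon within ten sites with probability at most $Ck$. The terms near $z$ that move or create doublons can be removed at a cost $C\lambda\sqrt k$. To the left of them, drop the nonnegative terms of $K_d$. Bound $K_c$ and the move $dv\leftrightarrow vd$ below by $-\kappa B-C\lambda^2\ell/\kappa$.

The doublons in $[1,z]$ are now frozen. They divide the chain into stretches, followed by a tail that begins after the last of them. By Lemma 1 with $y=1$, the tail and its contact term have energy at least $(1-C\kappa)K_{\rm tail}-o(k^2)$.

A stretch of $R$ letters has a potential $-\kappa$ at each end. Extend any one-particle function by half its boundary value to one more site at each end. The min-max principle then shows that the levels lie above those of $R+2$ letters between hard walls. By Eqs. (8) and (9), the stretch and the doublon that ends it have energy at least

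$$c\min\big(k^3(R+1),k^2\big)-Ck^{8/3}-C(\lambda k^3+\lambda^2)R .$$

The negative terms add up to $o(k^2)$. If the last frozen doublon lies beyond $\ell/12$, the positive terms add up to at least $ck^2$. Otherwise Lemma 2 gives $K_{\rm tail}\ge ck^2$.

*Step 2: cutting at a doublon.*

Take a state with between $M/2$ and $3M/2$ doublons in the window, and clean a slightly larger window. Choose slowly varying weights $\chi_j$, supported on $M/8\le j\le M/4$, with

$$\sum\chi_j^2=1,\qquad\sum(\chi_{j+1}-\chi_j)^2\le C/M^2 .$$

Apply Eq. (11) with $F_z=\chi_j$ if the $j$th doublon of the window is at $z$, and $F_z=0$ otherwise.

Moves that shift the numbering produce an error at most $C\lambda\sqrt m\,\ell/M^2=o(k^2)$, by Eq. (A2). Exchanges of the selected doublon with a $\sigma$ produce at most $\lambda/2$ for each neighbouring $\sigma$. Its other moves, including its conversion, produce at most $C\kappa$ for each neighbouring $v$, plus $C\lambda^2\ell/\kappa$.

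With the doublon fixed at $z$, the energies of Section II A give

$$K=K_l+K_r+a-\gamma+\lambda(b_l+b_r)+O(\lambda^2),$$

where $b=\frac12,\frac16,-2$ for a neighbouring letter $\sigma,d,v$. The value $\frac12$ exactly pays for the error $\lambda/2$. Lemma 1 controls the neighbouring vacancies. Each component thus has energy at least $(1-C\kappa)(K_l+K_r)-o(k^2)$, errors included.

Step 1 applies to at least one of the two chains. Therefore

$$\langle K\rangle\ge(1-C\kappa)\big[E_*+\max(E_*,ck^2)\big]-o(k^2)\ge E_*+ck^2/2 .$$

This completes the proof of the theorem.

## V. DISCUSSION OF THE LARGE $V$ REGION

The three phases of the $V=+\infty$ solution survive at finite $V$, but the two boundaries move in different ways.

The upper boundary approaches $U=4$ from below. To order $1/V$, adding an electron still costs $U$, whereas removing one gains only $4-2/V$. For $U=4-\delta$ with $\delta$ small, the chain is therefore insulating from some fixed $V_0$ up to $V=(2-\varepsilon)/\delta$. It is phase separated for $V\ge(2+\varepsilon)/\delta$. The repulsion that creates the insulator eventually destroys it.

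The lower boundary moves by the much larger amount $V^{-2/3}$. The pair liquid has a pressure of order $1/V$, which the unpaired electrons must match with a pressure $2k^3/3\pi$. Equation (2) is the large $V$ limit of Aligia's Maxwell construction [6]. The theorem shows that the couplings neglected there neither shift it at leading order nor mix the two phases.

A homogeneous metal without a spin gap, such as phase (8) of Ref. [1], can exist at large $V$ and bounded $U$ only within $o(1/V)$ of $U_+$ or within $o(V^{-2/3})$ of $U_-$.

We have not resolved these two strips, nor estimated how large $V$ must be. Below $U_-$ we have proved the spin gap but have not analyzed the charge sector. Finally, our gaps are the thermodynamic ones. Near a first-order transition they need not equal the energies of single excitations used in Ref. [1].

## APPENDIX A: PROOF OF THE TWO CRITERIA

Excluding intermediate densities is a known route to first-order transitions in reflection positive models [12]. Here we use Eq. (11) at every scale in place of reflection positivity.

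### 1. From one scale to all scales

Write $K=\sum_ZK^Z$, with $K^Z$ supported on the interval $Z$. Let $\xi_x\in\{0,1\}$ be functions of the configuration such that $K^Z$ changes $\xi_x$ only for $x\in Z$. Denote a window average by $\bar\xi$. Suppose that, for every interval $I$ far from the ends,

$$\sum_Z|Z|^2\sum_{\eta,\eta':\ \xi\text{ differs in }I}\big|\psi(\eta)\psi(\eta')K^Z_{\eta\eta'}\big|\le A|I|\tag{A1}$$

for normalized states with $\langle K\rangle\le E_*+\tau$ that are supported on $\bar\xi_I\le2m$.

**Lemma 3.** *Suppose $|\bar\xi-m|\le\beta m$ costs $\tau$ in windows of length $\ell\ge C_\beta/m$. Then $|\bar\xi-m|\le\beta m/2$ costs*

$$\tau-C_\beta A\,m^{-2}\ell^{-1}\log^2(2/m)$$

*in windows of every length $\ell_j=2^j\ell$.*

*Proof.* Use the tolerance $\delta_j=\frac12\beta m\,[1+1/(j+1)]$ at length $\ell_j$, and put $\delta'=(\delta_j-\delta_{j+1})/2$. Suppose a window of length $2\ell_j$ has $|\bar\xi-m|\le\delta_{j+1}$. Its average lies between those of its two halves. So among $J\le C/\delta'$ evenly spaced subwindows of length $\ell_j$, at least one has $|\bar\xi_i-m|\le\delta_j-\delta'$.

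Let $u_i=1$ in that range, and let it fall linearly to 0 at $|\bar\xi_i-m|=\delta_j$. Put

$$\alpha=1+\log J,\qquad F_i=u_i^\alpha\Big/\Big(\sum_{i'}u_{i'}^{2\alpha}\Big)^{1/2}.$$

Since $\sum u_i^{2\alpha}\ge1$, Hölder's inequality gives $\sum u_i^{2\alpha-2}\le3\sum u_i^{2\alpha}$. A term $K^Z$ changes each $u_i$ by at most $|Z|/(\ell_j\delta')$. Consequently

$$\sum_i(\Delta F_i)^2\le C\alpha^2|Z|^2/(\ell_j\delta')^2 .$$

Each $F_i\psi$ is supported on an event of the previous scale. By Eqs. (11) and (A1), the cost decreases by at most $CA\alpha^2/(\ell_j\delta'^2)$ in this step. Summing over $j$ gives the result. ∎

Suppose the final cost is positive. Take ground states of chains with $E_L\to E_*$, and central windows with $L/4\le\ell_j\le L/2$. Then:

(∗) *$\bar\xi$ cannot converge in probability to a value within $\beta m/4$ of $m$.*

Indeed, a Lipschitz cutoff in $\bar\xi$ would otherwise produce, by Eq. (11), states supported on the costly event whose energy tends to $E_*$.

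On the other hand, if $P$ is differentiable in a field, the conjugate density on any macroscopic interval $I$ converges in probability to the derivative. To see this, cut out $I$ and apply (F1) at slightly shifted values of the field. A fixed deviation of the density then costs $c|I|-C$, and Eq. (11) shows that its probability tends to zero.

### 2. Phase separation

Let $\xi_x$ indicate a doublon. A matrix element that changes $\xi$ in $I$ has, on one side, a doublon in $Z\cap I$. By the Schwarz inequality, $\lambda K_1+\lambda^2K_2$ contributes at most $C\lambda\sqrt m\,|I|$ to Eq. (A1). The operator $K_0$ changes $\xi$ only near a bad bond, so by (F2) it contributes at most $C\lambda(\tau+\lambda)|I|$. Hence

$$A=C\lambda\sqrt m .\tag{A2}$$

The ground-state densities $(n,m)$ at the given $\mu$ form a compact convex set, and $e$ is affine on its projection to the $n$ axis. If $\frac12$ were not interior to this projection, the set would have an extreme point $(\frac12,m)$.

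Every extreme point is a limit of gradients of $P$ at nearby points of differentiability [13]. At those points $\bar\xi$ converges in probability to a value close to $m$. By Eqs. (10) and (A2), this contradicts (∗). Criterion 2 follows.

### 3. Gaps

Let $-\omega$ be the energy per site of $K-gQ$, and let $Q_x$ count the defects within a fixed distance of $x$. Put $\epsilon_1=C\lambda^2$ in the charge case and $\epsilon_1=C\lambda$ in the spin case.

Decompose a state according to $(n_x,n_{x+1})$, and cut at whichever of these sites is empty. If neither is, there is a defect and we cut at $x$. The error is at most $CQ_x+\epsilon_1$, and the same bound holds for joining two such ends.

Indeed, the relevant terms of $K_0$ have a defect on both sides. In the charge case those of $K_1$ have a defect on at least one side, because the two boundary energies $-1$ match the $\sigma\sigma'$ energy $-2$. The Schwarz inequality then gives the bound.

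Cut at $x$ and $x'$ on the two sides of a window $W$. Join the outer pieces, which gives energy at least $E_*-\epsilon_1$. Bound the middle piece by repeating it periodically. We obtain

$$K\ge E_*+g\sum_{x+2\le y\le x'-2}q_y-C(Q_x+Q_{x'})-C\epsilon_1-\omega(x'-x+1).$$

Average over the distance $j\ge3$ of each cut from $W$, with weight proportional to $e^{-gj/C'}$, truncated arbitrarily far out. For large $C'$, the defects outside $W$ get nonnegative coefficients, up to a negligible truncation error. Those inside get at least $g/2$. A defect in a window of length $\ell$ therefore costs

$$g/2-C\epsilon_1-\omega(\ell+C/g).$$

This exceeds $g/4$ when $\ell$ is any fixed multiple of $1/g$ and $V$ is large.

Define a height by $f(x)=\sum_{y<x}n_y+\frac12(n_x-x)$ in the charge case, and by $f(x)=\sum_{y\le x}S^z_y$ in the spin case. It varies only at defects. By the conservation laws, $K^Z$ changes it only on $Z$.

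Suppose the derivative of $P$ gives $f$ a nonzero mean slope $\theta$. Let $\xi_x$ indicate $f(x)\ge\theta L/2$. A window with $|\bar\xi-\frac12|\le\frac14$ contains a defect. Lemma 3, with $A=C$ and $\ell$ a large multiple of $1/g$, then gives a positive cost at all scales. But on the central window $\bar\xi\to\frac12$ in probability, which contradicts (∗). Criterion 1 follows.

## APPENDIX B: THE EFFECTIVE HAMILTONIAN AND ITS REMAINDER

Order all up-spin operators before all down-spin operators. On an open chain every hopping amplitude is then $-1$, so the model is a reflection-symmetric spin chain with four states per site.

We apply the standard strong-coupling transformation [1,14]. Split the hopping into parts $H_j$ with $[D,H_j]=jH_j$. The generator $\lambda\sum_{j\ne0}H_j/j$ removes the parts with $j\neq0$. A second generator, of order $\lambda^2$, removes the terms of order $\lambda$ that change $D$. This leaves

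$$K_1=\sum_{j>0}[H_j,H_{-j}]/j ,$$

which equals $-\sum_{j>0}H_{-j}H_j/j$ on clean configurations. Counting virtual hops gives the values in Section II A. For example, the site patterns $\sigma0\sigma'$, $d0\sigma$, $d0d$ and $d00$ allow $2,3,4$ and $2$ hops onto the middle site, with $j=1,2,3$ and $1$.

A nested commutator of order $i$ has range at most $Ci$, and its contribution to the Lie series is at most $V(C\lambda)^i$ per site. Thus, for large $V$,

$$\sum_{Z\ni x}|Z|^2\,4^{|Z|}\,\|K_2^Z\|\le C .$$

We define $K$ on $L$ sites by restricting these translation-invariant interactions to configurations that are empty outside, and adjusting the boundary energies. This does not affect the thermodynamic limit.

The first two statements of (F1) follow from locality and $V\ge0$. Repeated cutting then gives $E_L\le C$.

For (F2), let $\Pi_x$ project onto a bad bond at $x$. Cut out its two sites and replace them by empty ones. This gives $K\ge E_L+V\Pi_x-C$. The part of $K$ that does not commute with $\Pi_x$ is bounded, so

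$$\langle K\rangle-E_L\ge(V-C)\|\Pi_x\psi\|^2-C\|\Pi_x\psi\| .$$

The probability bound follows. The operators $K_0$ and $K_1$ connect a clean stretch to an unclean one only by moving a bad bond across an edge of the stretch. Such matrix elements have a bad bond near that edge on both sides. The operator $\lambda^2K_2$ contributes at most $C\lambda^2\ell$. This proves the statement on cleaning.

When two chains with clean ends and definite particle numbers are joined, the off-diagonal terms of $K_0$ and $K_1$ across the junction have zero expectation. The energy of each pair of adjacent letters is at most the sum of their boundary energies. So the energy rises by at most $C\lambda^2$. By (F2) the same holds for copies of a ground state. Repeating one periodically gives $E_L\ge-C\lambda^2$, which completes (F1).

For (F3), remove all matrix elements that change the set of bad bonds or the configuration near one. They have a bad bond nearby on both sides, so their sum is at least $-CD$. What remains is a sum of word Hamiltonians, up to $C(D+1)$, and the letter counts change by $O(D)$. The term $VD/2$ absorbs the errors proportional to $D$. The same proof covers the finite-range terms added in Section III A.

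## REFERENCES

[1] K. Penc and F. Mila, Phys. Rev. B **49**, 9670 (1994).

[2] F. Mila and X. Zotos, Europhys. Lett. **24**, 133 (1993).

[3] R. T. Clay, A. W. Sandvik and D. K. Campbell, Phys. Rev. B **59**, 4665 (1999).

[4] M. Nakamura, Phys. Rev. B **61**, 16377 (2000).

[5] K. Sano and Y. Ōno, arXiv:cond-mat/0401256 and cond-mat/0612050.

[6] A. A. Aligia, arXiv:cond-mat/9911385; see also Europhys. Lett. **45**, 411 (1999).

[7] J. K. Freericks, E. H. Lieb and D. Ueltschi, Phys. Rev. Lett. **88**, 106401 (2002).

[8] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).

[9] T. Grover, arXiv:2612.19847.

[10] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966). For the condensation of the Bethe roots, see K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018).

[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[12] M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

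[13] R. T. Rockafellar, *Convex Analysis* (Princeton, 1970), Theorem 25.6.

[14] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988); N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
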